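\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RG}{\mathrm{RG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{The rank gradient along non-normal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Ab\'ert, Jaikin-Zapirain and Nikolov in the negative: an amenable group can have positive rank gradient along a chain with trivial intersection. A single $d$-generated amenable group realizes all values in $[0,d-1)$, which is the largest possible range. In the other direction, the rank gradient along such chains vanishes if the group has an infinite normal subgroup satisfying a law. This proves a conjecture of Nikolov. We also obtain effective vanishing along arbitrary chains for amenable groups of type $FP_2$ and for groups of subexponential growth.
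\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finitely generated group. We write $d(\Gamma)$ for its minimal number of generators and put $d_p(\Gamma)=\dim \mathrm{Hom}(\Gamma,\Fp)$. By a \emph{chain} we mean a sequence $\Gamma=\Gamma_0>\Gamma_1>\ldots$ of finite index subgroups, which need not be normal. Following Lackenby \cite{lack}, set
\[
r(\Gamma,H)=\frac{d(H)-1}{|\Gamma:H|},\qquad
\RG(\Gamma,(\Gamma_n))=\lim_{n\to\infty}r(\Gamma,\Gamma_n).
\]
The sequence is non-increasing by Schreier's inequality, and its limit is the \emph{rank gradient} of the chain.

Ab\'ert, Jaikin-Zapirain and Nikolov \cite[Theorem 1]{AJN} proved that the rank gradient of every chain in a finitely presented amenable group is zero. Ab\'ert and T\'oth \cite{AT} extended this to arbitrary sequences of distinct finite index subgroups. For finitely generated amenable groups vanishing is known along normal chains with trivial intersection \cite[Theorem 5]{AJN}, and more generally along Farber chains and sequences \cite{AN,AT}. It fails for a chain in the lamplighter group whose intersection is the base group. Question 2 of \cite{AJN} asks whether finite presentability can be dropped if the chain has trivial intersection.

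Our first result shows that it cannot. Fix a prime $p$, an integer $d\geq2$ and a non-decreasing function $c$ from the positive integers to themselves. Take copies $A_i$ ($i\in\Z$) of $C_p^{d-1}$. Let $B$ be the largest quotient of their free product in which, for all $n$, any $n$ consecutive factors generate a nilpotent group of class at most $c(n)$. Put
\[
G(p,d,c)=B\rtimes\langle t\rangle,
\]
where $t$ has infinite order and shifts the indices by one. This group has rank $d$. It is amenable, because $B$ is locally finite. For $d=2$ these groups were introduced by Olshanskii, Osin and Sapir \cite{OOS} in their study of lacunary hyperbolicity.

\begin{theorem}\label{range}
Let $\Gamma=G(p,d,c)$ with $c$ unbounded. For every $\alpha\in[0,d-1)$ there is a chain $(\Gamma_n)$ in $\Gamma$ with trivial intersection such that
\[
\RG(\Gamma,(\Gamma_n))=\lim_{n\to\infty}\frac{d_p(\Gamma_n)}{|\Gamma:\Gamma_n|}=\alpha .
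\]
Moreover, each $\Gamma_{n+1}$ can be taken normal of index $p$ in $\Gamma_n$.
\end{theorem}

The theorem is sharp in two respects. If $c$ is bounded then $B$ is nilpotent, and only $\alpha=0$ occurs by \cite[Theorem 4]{AJN}. Also, no $d$-generated amenable group has a chain with trivial intersection and rank gradient $d-1$. Indeed, $r(\Gamma,\Gamma_n)$ would then be constant, so $\Gamma$ would be virtually free by \cite[Theorem 7]{AJN}. Being amenable, it would be virtually cyclic and have rank gradient zero.

An interval of values was obtained earlier for a non-amenable, virtually free group by Ab\'ert and Nikolov \cite{AN}. They left open whether an amenable group can have a chain of positive rank gradient with a faithful action on the coset tree. Theorem \ref{range} answers this as well.

The phenomenon depends neither on torsion nor on the quotient $\Z$.

\begin{theorem}\label{general}
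Let $Q$ be an infinite finitely generated residually finite group, let $R$ be $\Z$ or $\Fp$ and let $\varepsilon>0$. There is a finitely generated group $\Gamma=B\rtimes Q$ and a chain $(\Gamma_n)$ in $\Gamma$ with trivial intersection such that, for $n\geq1$, the group $\Gamma_n$ maps onto a free $R$-module of rank at least $(1-\varepsilon)|\Gamma:\Gamma_n|$. Here $B$ is torsion-free and locally soluble if $R=\Z$, and is a locally finite $p$-group if $R=\Fp$.
\end{theorem}

For $Q=R=\Z$ we get a torsion-free elementary amenable group in which the first rational Betti number of $\Gamma_n$ grows linearly in the index. So L\"uck approximation fails along this chain; for failures in non-amenable groups see Bergeron and Gaboriau \cite{BG}. Taking $R=\mathbb{F}_2$ and the Grigorchuk group \cite{grig} for $Q$, we get an amenable $2$-group with a chain of trivial intersection and positive rank gradient.

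The groups in Theorem \ref{range} come arbitrarily close to satisfying a law, since $c$ may grow as slowly as we please. An actual law forces vanishing, even without amenability.

\begin{theorem}\label{law}
Let $\Gamma$ be a finitely generated group with an infinite normal subgroup that satisfies a non-trivial law. Then $\RG(\Gamma,(\Gamma_n))=0$ for every chain $(\Gamma_n)$ with trivial intersection.
\end{theorem}

For a soluble normal subgroup this is \cite[Theorem 4]{AJN}. Nikolov \cite{nik} proved that a finitely generated profinite group of positive rank gradient satisfies no law. He conjectured \cite[Conjecture 1]{nik} that $\inf_H r(\Gamma,H)=0$ for every infinite finitely generated residually finite group $\Gamma$ satisfying a law. Theorem \ref{law} proves this conjecture.

The last two results make no assumption on the intersection. The first weakens the hypothesis of \cite[Theorem 1]{AJN} and of its extension in \cite{AT}, and makes the conclusion effective. Fix a finite generating set $S$ of $\Gamma$. For a finite non-empty $F\subseteq\Gamma$ put $\delta(F)=\max_{s\in S}|sF\triangle F|/|F|$.

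\begin{theorem}\label{fp2}
Let $\Gamma$ be an amenable group of type $FP_2$ over some field. There is a constant $C$ such that
\[
d(H)\leq C\bigl(|F|+\delta(F)\,|\Gamma:H|\bigr)
\]
for every finite index subgroup $H$ and every finite non-empty $F\subseteq\Gamma$. In particular $r(\Gamma,H)\to0$ as $|\Gamma:H|\to\infty$.
\end{theorem}

Under a growth condition no finiteness property is needed. Let $\gamma(n)$ be the number of elements of $\Gamma$ of word length at most $n$.

\begin{theorem}\label{growth}
Let $H$ be a finite index subgroup of a finitely generated group $\Gamma$. Then
\[
2^{d(H)}\leq\gamma\bigl(2|\Gamma:H|+d(H)\bigr).
\]
In particular, if $\Gamma$ has subexponential growth, then $r(\Gamma,H)\to0$ as $|\Gamma:H|\to\infty$.
\end{theorem}

Much finer estimates are known for normal subgroups and vertex stabilizers of the Grigorchuk group \cite{GK}.

These results do not characterize the amenable groups that have a chain of positive rank gradient. We also leave the following open.

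\begin{question}
Does Theorem \ref{law} remain true if one assumes only that $\bigcap_n\Gamma_n$ contains no non-trivial normal subgroup of $\Gamma$?
\end{question}

Section \ref{prelims} sets up the language used for upper bounds on the rank. We prove Theorem \ref{range} in Section \ref{examples} and Theorem \ref{general} in Section \ref{variants}. Section \ref{laws} deals with Theorem \ref{law}, and Section \ref{arbitrary} with Theorems \ref{fp2} and \ref{growth}.

\section{Preliminaries \label{prelims}}

We use a finite version of the groupoid point of view of \cite{AN}. Let $\Gamma$ act transitively on the right on a finite set $X$, with point stabilizer $H$. An \emph{arrow} is a pair $(x,g)\in X\times\Gamma$, regarded as an edge from its \emph{tail} $x$ to $xg$, with label $g$. A finite family $E$ of arrows, repetitions allowed, is thus a graph on $X$.

A walk in $E$ may cross arrows in either direction. Its \emph{label} is the product of the labels met along the way, inverted at backward steps. We say that $E$ \emph{spans} the arrow $(x,g)$ if some walk in $E$ starting at $x$ has label $g$. The family is \emph{generating} if it spans all arrows. For example, the Schreier graph $X\times S$ is generating whenever $S$ generates $\Gamma$.

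\begin{lemma}\label{arrows}
i) If $E$ is generating, then $d(H)\leq|E|-|X|+1$. \newline
ii) If a closed walk in $E$ with label $1$ crosses the arrow $e$ exactly once, then $E\setminus\{e\}$ spans $e$. \newline
iii) If $X'\to X$ is a map of finite transitive $\Gamma$-sets and $E$ is generating, then so is the family of all lifts to $X'$ of arrows of $E$.
\end{lemma}

\noindent\textbf{Proof.} For i), the graph $E$ is connected, and taking labels maps its fundamental group, which is free of rank $|E|-|X|+1$, onto $H$. For ii), the rest of the walk, suitably oriented, starts at the tail of $e$ and has the same label as $e$. Part iii) holds because walks lift. $\square$

\bigskip

For lower bounds we count cocycles. Suppose that a finitely generated group $U$ maps onto a finite group $P$ with kernel $K$. By Shapiro's lemma $H^1(U,\Fp[P])\cong\mathrm{Hom}(K,\Fp)$, and the coboundaries have dimension $|P|-1$. Hence
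\begin{equation}\label{shapiro}
\dim Z^1(U,\Fp[P])=d_p(K)+|P|-1 .
\end{equation}

\section{Amenable groups with positive rank gradient \label{examples}}

In this section $\Gamma=G(p,d,c)=B\rtimes\langle t\rangle$ with $c$ unbounded. An \emph{interval} is a finite non-empty set of consecutive integers. For an interval $I$ let $B_I=\langle A_i: i\in I\rangle\leq B$. This group is nilpotent and generated by finitely many elements of order $p$, so it is a finite $p$-group. We shall repeatedly use the defining property of $B$:

\medskip
$(\ast)$ \emph{Homomorphisms from the $A_i$ to a group extend to $B$ if and only if, for every interval $I$, the images of the $A_i$ with $i\in I$ generate a nilpotent group of class at most $c(|I|)$.}
\medskip

In particular $B$ maps onto $\bigoplus_iA_i$, so $d(B_I)=(d-1)|I|$. Also, for every $W\subseteq\Z$ there is an endomorphism $\pi_W$ of $B$ that is the identity on $A_i$ for $i\in W$ and kills the other $A_i$.

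An epimorphism $\psi\colon B\to P$ onto a finite $p$-group is \emph{periodic} if it is invariant under conjugation by $t^M$ for some power $M$ of $p$. Any such power is called a \emph{period}. Our chains will consist of the subgroups
\[
\Gamma(\psi,M)=\ker\psi\rtimes\langle t^M\rangle ,
\]
which have index $M|P|$ in $\Gamma$.

\begin{lemma}\label{injective}
For every $L$ there is a periodic map that is injective on $B_I$ for all intervals $I$ with $|I|\leq L$.
\end{lemma}

\noindent\textbf{Proof.} Take a power $M\geq2L$ of $p$ and an interval $J$ of length $L$. For $i\in J$ and $k\in\Z$ send $A_{i+kM}$ to $A_i\leq B_J$ by the shift, and kill all other factors.

An interval $I$ with $|I|\leq L$ meets at most one of the sets $J+kM$. So the corresponding images generate either the trivial group or some $B_{I'}$ with $|I'|\leq|I|$. If $|I|>L$, they generate a group of class at most $c(L)\leq c(|I|)$. By $(\ast)$ we obtain a periodic map $B\to B_J$, and it is injective on each $B_{J+kM}$. Now take the product of these maps over $M$ consecutive translates of $J$, as a map onto its image. $\square$

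\bigskip

Let $\psi\colon B\to P$ be periodic and view $V=\Fp[P]$ as a $B$-module. For an interval $I$ put
\[
e_\psi(I)=\frac{\dim Z^1(B_I,V)}{|P|},\qquad K_I=B_I\cap\ker\psi .
\]
As a $B_I$-module, $V$ is a direct sum of copies of $\Fp[B_I/K_I]$. So (\ref{shapiro}) and the Burnside basis theorem give
\begin{equation}\label{eformula}
e_\psi(I)=1+\frac{d(K_I)-1}{|B_I:K_I|}.
\end{equation}
Thus $e_\psi(I)$ depends only on $K_I$, and it is at most $1$ if $\psi$ is injective on $B_I$.

A cocycle is determined by its values on generators. Hence $e_\psi(I)\leq(d-1)|I|$, and $e_\psi(I\cup I')\leq e_\psi(I)+e_\psi(I')$ for adjacent intervals. Also $e_\psi$ is invariant under translation by a period. It follows that the limit
\[
\rho(\psi)=\lim_{|I|\to\infty}\frac{e_\psi(I)}{|I|}
\]
exists. Indeed, Fekete's lemma applies to unions of consecutive blocks whose length is a fixed period, and every long interval lies between two such unions that differ from it by boundedly many points. Subadditivity also gives
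\begin{equation}\label{upper}
\rho(\psi)\leq e_\psi(I)/M\quad\text{if $|I|=M$ is a period.}
\end{equation}
For the trivial map we have $\rho=d-1$.

The next lemma is where we use that $c$ is unbounded. Once the order of $P$ is fixed, all long relations of $B$ hold automatically in $V\rtimes P$, so cocycles can be glued.

\begin{lemma}\label{gluing}
For every $n$ there is a constant $C_n$ with the following property. Let $\psi\colon B\to P$ have period $M$, where $|P|\leq n$, and let $I$ be an interval with $|I|\leq M$. Then the $t^M$-invariant cocycles $B\to V$ form a space of dimension at least $|P|(e_\psi(I)-C_n)$, and
\[
\rho(\psi)\geq(e_\psi(I)-C_n)/M .
\]
\end{lemma}

\noindent\textbf{Proof.} The class of $P$ is at most $|P|$, and the $|P|$-th power of the augmentation ideal of $\Fp[P]$ is zero. So $V\rtimes P$ has class at most $2n$. Choose $D$ with $c(D)\geq2n$ and put $C_n=2(d-1)D$.

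Let $Z_0\leq Z^1(B_I,V)$ consist of the cocycles that vanish on $A_i$ whenever $i$ is among the first $D$ or the last $D$ points of $I$. Then $\dim Z_0\geq|P|(e_\psi(I)-C_n)$. Take any sequence $(z_k)_{k\in\Z}$ in $Z_0$. For $i\in I$, define $z$ on $A_{i+kM}$ by transporting $z_k$ along the shift. Put $z=0$ on all other factors.

We claim that $a\mapsto(z(a),\psi(a))$ extends to a homomorphism $B\to V\rtimes P$. We check $(\ast)$ for an interval $J$. If $|J|\geq D$ there is nothing to prove. If $|J|<D$, then either $J$ lies in one of the sets $I+kM$, or $z$ vanishes on $A_j$ for all $j\in J$. In both cases our assignment extends to a homomorphism on $B_J$, whose image has class at most $c(|J|)$. This proves the claim, so $z$ extends to a cocycle on $B$.

Constant sequences give the first assertion. Varying $z_0,\ldots,z_{k-1}$ independently gives $|P|\,e_\psi(J)\geq k\dim Z_0$, where $J$ is the interval of length $kM$ with the same first point as $I$. The second assertion follows on letting $k\to\infty$. $\square$

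\begin{lemma}\label{limit}
Let $\psi\colon B\to P$ be periodic. As the period $M$ tends to infinity, both $d(\Gamma(\psi,M))/(M|P|)$ and $d_p(\Gamma(\psi,M))/(M|P|)$ tend to $\rho(\psi)$.
\end{lemma}

\noindent\textbf{Proof.} Let $I=\{0,\ldots,M-1\}$, so that $\psi(B_I)=P$. The group $U=B\rtimes\langle t^M\rangle$ is generated by $B_I$ and $t^M$. Extend $\psi$ to $U$ by killing $t^M$. The kernel is $\Gamma(\psi,M)$.

The subgroup generated by $K_I$ and the $B_I$-conjugates of $t^M$ is normal in $U$ of index at most $|P|$, so it equals this kernel. Only the conjugates by a transversal of $K_I$ in $B_I$ are needed. By (\ref{eformula}),
\[
d(\Gamma(\psi,M))\leq d(K_I)+|P|=|P|\,e_\psi(I)+1 .
\]
On the other hand, a $t^M$-invariant cocycle on $B$ extends to $U$ with value $0$ at $t^M$. By (\ref{shapiro}) and Lemma \ref{gluing},
\[
d_p(\Gamma(\psi,M))\geq|P|\bigl(e_\psi(I)-C_{|P|}-1\bigr).
\]
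Since $d_p\leq d$ and $e_\psi(I)/M\to\rho(\psi)$, the lemma follows. $\square$

\bigskip

Now we show that $\psi$ can be made injective on any given $B_J$, with as little or as much loss in $\rho$ as we wish.

\begin{lemma}\label{step}
Let $\psi$ be periodic, let $0<\beta<\rho(\psi)$, let $\varepsilon>0$ and let $J$ be an interval. There is a periodic map $\psi'$, injective on $B_J$, with $\ker\psi'\leq\ker\psi$ and $|\rho(\psi')-\beta|<\varepsilon$.
\end{lemma}

\noindent\textbf{Proof.} Choose $L\geq|J|$ with $1/L<\varepsilon$, and let $\varphi$ be given by Lemma \ref{injective}. Let $M$ be a large common period of $\psi$ and $\varphi$. Choose adjacent intervals $I$ and $I'$ with
\[
|I|=\lfloor\beta M/\rho(\psi)\rfloor,\qquad|I|+|I'|=M,\qquad J\subseteq I'.
\]
Put $W=I'+M\Z$ and let $\psi'=(\psi,\varphi\circ\pi_W)$, as a map onto its image. It has period $M$. Its image has order at most $n=|\psi(B)||\varphi(B)|$, which does not depend on $M$.

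The map $\psi'$ is injective on $B_{J'}$ for every subinterval $J'\subseteq I'$ of length at most $L$. In particular it is injective on $B_J$, and $e_{\psi'}(I')\leq M/L+1$ by subadditivity. On $B_I$ the maps $\psi$ and $\psi'$ have the same kernel, so $e_{\psi'}(I)=e_\psi(I)=\beta M+o(M)$. Lemma \ref{gluing} and (\ref{upper}) now give
\[
\frac{e_\psi(I)-C_n}{M}\leq\rho(\psi')\leq\frac{e_\psi(I)+M/L+1}{M}.
\]
As $M\to\infty$ the two sides tend to $\beta$ and $\beta+1/L$, so any large $M$ will do. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{range}.} Start with the trivial map $\psi_0$, for which $\rho(\psi_0)=d-1>\alpha$. By Lemma \ref{step} we find inductively periodic maps $\psi_n$ with decreasing kernels, such that $\psi_n$ is injective on $B_{\{-n,\ldots,n\}}$ and
\[
\alpha<\rho(\psi_n)<\alpha+1/n .
\]
Choose periods $1<M_1<M_2<\ldots$ so large that both ratios in Lemma \ref{limit} are within $1/n$ of $\rho(\psi_n)$. The subgroups $\Gamma_n=\Gamma(\psi_n,M_n)$ form a chain with the required limits.

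Suppose that $bt^k$, with $b\in B$, lies in every $\Gamma_n$. Then every $M_n$ divides $k$, so $k=0$. Also $b\in B_{\{-n,\ldots,n\}}\cap\ker\psi_n=1$ for large $n$. So the intersection is trivial.

Finally, let $N_n$ be the intersection of the at most $M_n$ conjugates of $\ker\psi_n$ in $\Gamma$. Then $B/N_n$ is a finite $p$-group on which $t^{M_n}$ acts trivially. So $N_n\langle t^{M_n}\rangle\leq\Gamma_n$ is normal in $\Gamma$ of $p$-power index. Hence the chain can be refined so that each term is normal of index $p$ in the previous one. Along the refined chain both $(d-1)/\text{index}$ and $(d_p-1)/\text{index}$ are non-increasing, by Schreier's inequality and its pro-$p$ version. So the limits are unchanged. $\square$

\section{Torsion-free and torsion examples \label{variants}}

\noindent\textbf{Proof of Theorem \ref{general}.} Say that a group has \emph{length at most $n$} if it has a series of normal subgroups with $n$ factors, all torsion-free abelian if $R=\Z$, and all elementary abelian $p$-groups if $R=\Fp$. This property passes to subgroups and to Cartesian products.

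\medskip
\textbf{Step 1: the group.} Give $Q$ a left-invariant word metric, and let $J_k$ be the ball of radius $k$ about $1$. Let $\Phi$ be the free group on symbols $a_q$ ($q\in Q$), on which $Q$ acts by left translation of the indices. For $I\subseteq Q$ put $\Phi_I=\langle a_q:q\in I\rangle$. Call a homomorphism $f$ defined on $\Phi$ \emph{admissible} if $f(\Phi)$ is residually finite and $f(\Phi_I)$ has length at most $1+\operatorname{diam}I$ for all finite non-empty $I$.

Let $B$ be the quotient of $\Phi$ by the intersection of the kernels of all admissible homomorphisms. The map $\Phi\to B$ is itself admissible, so $B$ has the properties stated in the theorem. The action of $Q$ descends to $B$, and $\Gamma=B\rtimes Q$ is generated by $Q$ and $a_1$.

\medskip
\textbf{Step 2: the chain.} Let $B_k\leq B$ be the image of $\Phi_{J_k}$. It has length at most $2k+1$. Since $B$ is countable and residually finite, there are maps $\eta_k$ from $B_k$ to finite groups such that every $1\neq b\in B$ has $\eta_k(b)\neq1$ for all large $k$. Choose a chain $(Q_k)$ of normal subgroups of $Q$ such that, for $k\geq1$, distinct points of $Q_k$ are more than $4k$ apart and
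\[
|J_{3k}|\leq\varepsilon2^{-k}|Q:Q_k| .
\]

Define $f_k\colon\Phi\to B_k$ by $a_{qj}\mapsto a_j$ for $q\in Q_k$ and $j\in J_k$, killing all other generators. If $\operatorname{diam}I\leq2k$, then $I$ meets at most one of the sets $qJ_k$. So $f_k(\Phi_I)$ is the image in $B$ of some $\Phi_{I'}$, where $I'$ is a subset of a translate of $I$. If $\operatorname{diam}I>2k$, we use the bound on the length of $B_k$. Thus $f_k$ is admissible. It induces a $Q_k$-invariant map on $B$ that is the identity on $B_k$.

Let $\psi_n=(\eta_1f_1,\ldots,\eta_nf_n)$, as a map on $B$, and put $\Gamma_n=\ker\psi_n\rtimes Q_n$. These subgroups form a chain. Its intersection is trivial by the choice of the $\eta_k$ and the $Q_k$.

\medskip
\textbf{Step 3: the abelian quotient.} Fix $n\geq1$ and let $P=\psi_n(B)$. Call $q\in Q$ \emph{good} if $q\notin Q_kJ_{3k}$ for all $1\leq k\leq n$. The good points form a union of $m\geq(1-\varepsilon)|Q:Q_n|$ cosets of $Q_n$, and $\psi_n(a_q)=1$ for good $q$. Let $V$ be the free $R[P]$-module with one basis vector for each good coset. Define $\theta\colon\Phi\to V\rtimes P$ by sending $a_q$ to the basis vector of $Q_nq$ if $q$ is good, and to $\psi_n(a_q)\in P$ otherwise. Then $\theta$ is onto and $Q_n$-invariant, and it equals $\psi_n$ modulo $V$.

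We claim that $(\theta,f_1,\ldots,f_n)$ is admissible. Its image is residually finite, since $V\rtimes P$ and the $B_k$ are. Let $I\subseteq Q$ be finite and non-empty.

If $I$ has no good point, then on $\Phi_I$ the map $\theta$ factors through $(f_1,\ldots,f_n)$, and the length condition holds. If $I$ meets none of the sets $Q_kJ_k$ with $1\leq k\leq n$, then the image of $\Phi_I$ embeds in $V$, and the condition holds again.

In the remaining case let $k\leq n$ be largest such that $I$ meets $Q_kJ_k$. Since $I$ has a good point, $\operatorname{diam}I\geq2k+1$. The image of $\Phi_I$ has a normal subgroup that embeds in $V$, with quotient embedding in $B_1\times\cdots\times B_k$. So its length is at most $2k+2\leq1+\operatorname{diam}I$. This proves the claim.

Hence $\theta$ is defined on $B$. It extends to $B\rtimes Q_n$ by killing $Q_n$, and then it maps $\Gamma_n$ onto $V$. The rank of $V$ over $R$ is $m|P|\geq(1-\varepsilon)|\Gamma:\Gamma_n|$. $\square$

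\section{Groups with a normal subgroup satisfying a law \label{laws}}

Every non-trivial law implies one in two variables. So we fix a non-trivial reduced word $w$ in two variables, of length $\ell$.

As in \cite{nik}, the plan is to use the law to save a fixed proportion of the generators, although the way we make the saving is different. The law produces short cycles in Schreier graphs. For a non-normal chain these cycles may have non-trivial labels, so they only allow us to trade arrows for loops. The following lemma then removes a fixed proportion of the loops. The device of perturbing a longest self-avoiding trajectory is borrowed from Ab\'ert \cite{abert}.

\begin{lemma}\label{loops}
Let $(H_m)$ be a chain with trivial intersection in a group $H$, and let $X_m$ be the set of right cosets of $H_m$. Let $N\lhd H$ satisfy $w$, and let $\lambda_1,\ldots,\lambda_q\in N$. Suppose that, for every $m$, the common fixed points of the $\lambda_\nu$ make up a proportion at least $1-1/(2\ell)$ of $X_m$. Then for all large $m$ there is a family of at most
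\[
\bigl((1-2^{-\ell-1})q+\ell\bigr)|X_m|
\]
arrows that spans all the arrows $(x,\lambda_\nu)$ with $x\in X_m$ and $1\leq\nu\leq q$.
\end{lemma}

\noindent\textbf{Proof.} Let $w_j$ be the prefix of $w$ of length $j$. For $h=(h_1,h_2)\in N\times N$ let $k(h)$ be the largest $k$ such that $w_0(h),\ldots,w_k(h)$ are distinct. Since $w_\ell(h)=1=w_0(h)$, we have $k(h)<\ell$. Fix $h$ for which $k=k(h)$ is maximal. Then $w_{k+1}(h)=w_i(h)$ for some $i\leq k$. Write $w_{k+1}=w_iu$. Exchanging the variables if necessary, we may assume that the first one occurs in $u$.

As the chain has trivial intersection, for all large $m$ the points $x_j=H_mw_j(h)$ with $0\leq j\leq k$ are distinct. Fix such an $m$ and put $x_{k+1}=x_i$. Reading $u(h)$ from $x_i$ gives a closed walk with no repeated vertex. The steps corresponding to the first variable cross arrows $(z_1,h_1),\ldots,(z_e,h_1)$, where $1\leq e\leq\ell$. The points $z_1,\ldots,z_e$ are distinct. Otherwise two consecutive steps would cross the same arrow in opposite directions, which is impossible as $u$ is reduced.

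Call $g\in H$ \emph{good} if $x_0g,\ldots,x_kg$ are fixed by all the $\lambda_\nu$. If $g$ is uniformly distributed in the finite image of $H$ in $\mathrm{Sym}(X_m)$, then each $x_jg$ is uniform in $X_m$. So $g$ is good with probability at least $1/2$. Therefore the set $Y=\{z_1g:g\text{ good}\}$ contains at least half of $X_m$.

Let $g$ be good and let $\lambda$ be one of the $\lambda_\nu$. Put
\[
h'=(\lambda g^{-1}h_1g,\ g^{-1}h_2g)\in N\times N .
\]
Since $\lambda$ fixes all the points $x_jg$, induction on $j$ gives $x_0g\,w_j(h')=x_jg$ for $0\leq j\leq k+1$. Hence $w_0(h'),\ldots,w_k(h')$ are distinct. By the maximality of $k$, the element $w_{k+1}(h')$ equals one of them. Looking at the image of $x_0g$, we see that it equals $w_i(h')$. Thus $u(h')=1$.

Reading $u(h')$ from $x_ig$, we obtain a closed walk with label $1$. It crosses each of the loops $(z_1g,\lambda),\ldots,(z_eg,\lambda)$ once. Its other steps use a family $E_g$ of at most $\ell$ arrows, labelled $g^{-1}h_1g$ or $g^{-1}h_2g$, and this family does not depend on $\lambda$. By Lemma \ref{arrows}, the loop $(z_1g,\lambda)$ is spanned by $E_g$ together with the loops $(z_2g,\lambda),\ldots,(z_eg,\lambda)$.

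For each $x\in Y$ choose a good $g=g(x)$ with $x=z_1g$. Let $U$ be a uniformly random subset of $X_m$. Call $x\in Y$ \emph{removable} if $x\notin U$ and $z_2g(x),\ldots,z_eg(x)\in U$. This has probability $2^{-e}\geq2^{-\ell}$. So for some $U$ there are at least $2^{-\ell-1}|X_m|$ removable points.

Start with the $q|X_m|$ arrows $(x,\lambda_\nu)$. At each removable $x$, delete the $q$ arrows $(x,\lambda_\nu)$ and add $E_{g(x)}$. Nothing is deleted at points of $U$, so every deleted arrow is still spanned. The resulting family has the required size. $\square$

\begin{proposition}\label{saving}
Put $\kappa=2^{-\ell-2}\ell^{-2}$. Let $N\lhd H$ satisfy $w$, and suppose that $H$ is generated by $a$ elements together with $2b$ elements of $N$, where $b\geq1$. Then every chain $(H_m)$ in $H$ with trivial intersection satisfies
\[
\RG(H,(H_m))\leq a+(2-\kappa)b+\ell .
\]
\end{proposition}

\noindent\textbf{Proof.} Let $X_m$ be as above. Arrange the given elements of $N$ in pairs $(f_j,g_j)$, $1\leq j\leq b$. Let $\Lambda\subseteq N$ be the finite set of values of words of length at most $\ell$ at these pairs. For each $\lambda$, the proportion $\phi_m(\lambda)$ of points of $X_m$ fixed by $\lambda$ is non-increasing in $m$. So we can fix $m$ such that
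\begin{equation}\label{stable}
\sum_{\lambda\in\Lambda}\bigl(\phi_m(\lambda)-\phi_n(\lambda)\bigr)\leq\frac1{4\ell^3}\quad\text{for all }n\geq m .
\end{equation}

\textbf{Step 1: trading arrows for loops.} Consider the Schreier graph on $X_m$, which has $(a+2b)|X_m|$ arrows, and fix $j$. Reading $w(f_j,g_j)$ from any vertex gives a closed walk without backtracking. It contains a cycle of length at most $\ell$ with no repeated vertex or arrow. Choose a maximal vertex-disjoint collection of such cycles. Each of the $|X_m|$ walks meets a chosen cycle, and each vertex lies on at most $\ell$ of the walks. So at least $|X_m|/\ell^2$ cycles are chosen.

Do this for every $j$. No two chosen cycles share an arrow. For each chosen cycle pick a vertex $v$ on it, and let $\lambda\in\Lambda$ be its label read from $v$. Delete one arrow of the cycle and add the loop $(v,\lambda)$. By Lemma \ref{arrows} the resulting family $E$ is generating, and it still has $(a+2b)|X_m|$ arrows. If $q_v$ is the number of new loops at $v$, then
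\[
q_v\leq b,\qquad\sum_vq_v\geq b|X_m|/\ell^2 .
\]

\textbf{Step 2: removing loops.} For $v\in X_m$ and $n\geq m$, let $\sigma_n(v)$ be the proportion of the points of $X_n$ above $v$ that are moved by some $\lambda\in\Lambda$ fixing $v$. This is non-decreasing in $n$. By (\ref{stable}) its average over $v$ is at most $1/(4\ell^3)$. Let $X'$ be the set of $v$ with $\lim_n\sigma_n(v)\leq1/(2\ell)$. At most $|X_m|/(2\ell^2)$ vertices lie outside $X'$, so
\[
\sum_{v\in X'}q_v\geq b|X_m|/(2\ell^2).
\]

For large $n$, lift $E$ to a generating family of $(a+2b)|X_n|$ arrows on $X_n$. Let $v=H_mg\in X'$. Its stabilizer $H_m^g=g^{-1}H_mg$ acts on the fibre above $v$ as on the cosets of $H_n^g$. Apply Lemma \ref{loops} to the chain $(H_n^g)_{n\geq m}$ in $H_m^g$, the normal subgroup $N\cap H_m^g$ and the labels of the $q_v$ new loops at $v$. It lets us replace the lifts of these loops by a family that spans them, saving at least $(2^{-\ell-1}q_v-\ell)|X_n|/|X_m|$ arrows.

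Summing over $v\in X'$, we save at least $(\kappa b-\ell)|X_n|$ arrows. The proposition follows from Lemma \ref{arrows}. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{law}.} Let $N$ be the infinite normal subgroup, satisfying $w$. Put $\alpha=\RG(\Gamma,(\Gamma_n))\geq0$ and $i_n=|\Gamma:\Gamma_n|$. Since the chain has trivial intersection, $|N\Gamma_n:\Gamma_n|=|N:N\cap\Gamma_n|$ tends to infinity. Hence $\Gamma_n/(N\cap\Gamma_n)\cong N\Gamma_n/N$ is generated by
\[
a_n\leq d(\Gamma)\,|\Gamma:N\Gamma_n|=o(i_n)
\]
elements. Lift them to $\Gamma_n$. Multiplying each member of a smallest generating set of $\Gamma_n$ by a suitable word in these lifts, we move it into $N\cap\Gamma_n$. So $\Gamma_n$ is generated by $a_n$ elements together with $2b_n$ elements of $N\cap\Gamma_n$, where $b_n=\lceil d(\Gamma_n)/2\rceil$. Proposition \ref{saving} gives
\[
\alpha i_n=\RG(\Gamma_n,(\Gamma_m)_{m\geq n})\leq a_n+(2-\kappa)b_n+\ell .
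\]
Divide by $i_n$ and use $2b_n/i_n\to\alpha$. We get $\alpha\leq(1-\kappa/2)\alpha$, so $\alpha=0$. $\square$

\section{Arbitrary finite index subgroups \label{arbitrary}}

In this section $H$ has finite index in $\Gamma=\langle S\rangle$, the set of its right cosets is $X$, and $\Delta=X\times S$ is the Schreier graph with base point $H$.

The next proof follows the strategy of \cite{lack,AJN}, which is to cut $\Delta$ along few edges and obtain an amalgam. That a homological finiteness condition suffices for a splitting is an idea of Bieri and Strebel \cite{BS}. The random partition is the correlated sampling of Kleinberg and Tardos \cite{KT}.

\bigskip

\noindent\textbf{Proof of Theorem \ref{fp2}.} Let $\widetilde\Delta$ be the Cayley graph of $\Gamma$. It covers $\Delta$ with deck group $H$. Type $FP_2$ over a field $\mathbb K$ means that $H_1(\widetilde\Delta;\mathbb K)$ is a finitely generated $\mathbb K\Gamma$-module. So there is $L\geq2$ such that this space is spanned by closed walks of length at most $L$. Write $\delta=\delta(F)$.

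\medskip
\textbf{Step 1: a partition.} For $y\in X$ let $\mu_y$ be the distribution of $yf$, with $f$ uniform in $F$. Then $\|\mu_y-\mu_{ys}\|_1\leq\delta$ for $s\in S$. Let $(x_j,u_j)$, $j\geq1$, be independent and uniform in $X\times[0,1]$. Put $\chi(y)=x_j$ for the first $j$ with $u_j<\mu_y(x_j)$.

Let $z=ys$, and consider the first $j$ with $u_j<\max(\mu_y(x_j),\mu_z(x_j))$. If $u_j$ is also below the minimum, then $\chi(y)=\chi(z)$. So $\chi(y)\neq\chi(z)$ has probability at most $\|\mu_y-\mu_z\|_1\leq\delta$. Fix an outcome for which at most $\delta|S||X|$ arrows of $\Delta$ join different fibres of $\chi$, and call these arrows \emph{cut}. Since $\chi(y)\in yF$, the fibres $Y_1,\ldots,Y_k$ have size at most $|F|$.

\medskip
\textbf{Step 2: an amalgam.} Let $\Delta_0$ consist of a spanning tree of $\Delta$ and of all closed walks of length at most $L$ that cross a cut arrow. For $1\leq i\leq k$ let $\Delta_i$ be $\Delta_0$ together with all arrows having both ends in $Y_i$. These connected graphs cover $\Delta$, any two of them meet exactly in $\Delta_0$, and every closed walk of length at most $L$ lies in one of them.

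Let $H_i\leq H$ be the group of labels of closed walks in $\Delta_i$ at the base point. Then $d(H_0)\leq C'\delta|X|$, where $C'$ depends only on $|S|$ and $L$. Each $H_i$ is generated by $H_0$ and at most $|S||F|$ further elements.

Let $\widetilde\Delta_i$ be the preimage of $\Delta_i$ in $\widetilde\Delta$. Form a graph $\mathcal T$ with one vertex for each component of each $\widetilde\Delta_i$, $0\leq i\leq k$. Join each component of $\widetilde\Delta_0$ to the $k$ components of $\widetilde\Delta_1,\ldots,\widetilde\Delta_k$ that contain it.

Map $\widetilde\Delta$ to $\mathcal T$ as follows. Collapse each component of $\widetilde\Delta_0$ to the corresponding vertex. Send any other edge to the path of length two from the image of its tail to the image of its head, through the component of $\widetilde\Delta_i$ containing that edge. A component of $\widetilde\Delta_i$, for $i\geq1$, is then mapped into the star of the corresponding vertex, and this star is a tree.

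The graph $\mathcal T$ is connected because $\widetilde\Delta$ is. Every closed path in $\mathcal T$ is homotopic to the image of a closed walk: pick a point in each component of $\widetilde\Delta_0$ on the path, and join consecutive points inside the intermediate component. So the map is onto on first homology. But closed walks of length at most $L$ are mapped into stars. Hence $H_1(\mathcal T;\mathbb K)=0$, and $\mathcal T$ is a tree.

The group $H$ acts on $\mathcal T$ with a star as fundamental domain. Its centre and its edges have stabilizer $H_0$, and its leaves have stabilizers $H_1,\ldots,H_k$. By Bass--Serre theory \cite{serre}, $H$ is the free product of $H_1,\ldots,H_k$ amalgamated along $H_0$. If three of the factors were larger than $H_0$, then $H$ would contain a non-abelian free group, contradicting amenability. Therefore
\[
d(H)\leq C'\delta|X|+2|S||F| .
\]
The last assertion of the theorem follows by taking F\o lner sets for $F$. $\square$

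\bigskip

\noindent\textbf{Proof of Theorem \ref{growth}.} Let $E\subseteq\Delta$ be a minimal generating family and let $T$ be a spanning tree of $E$. By Lemma \ref{arrows} we can choose a set $E_0\subseteq E\setminus T$ of $d(H)$ arrows.

Let $A\subseteq E_0$. Adding the fundamental cycles of the arrows of $A$ modulo $2$, we find $T_A\subseteq T$ such that all degrees in $A\cup T_A$ are even. Take each arrow of $A\cup T_A$ once and each arrow of $T\setminus T_A$ twice. The resulting graph is connected and has even degrees, so it has an Euler circuit starting at the base point. This circuit has length at most $2|X|+d(H)$. Let $g_A$ be its label.

Suppose that $g_A=g_{A'}$ with $A\neq A'$. The first circuit followed by the reverse of the second is a closed walk with label $1$. It crosses each arrow of $A\triangle A'$ exactly once. By Lemma \ref{arrows}, this contradicts the minimality of $E$. So the $2^{d(H)}$ elements $g_A$ are distinct, which proves the inequality.

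Since $d(H)\leq|S||X|$, we get $d(H)\leq\log_2\gamma((|S|+2)|X|)$. For a group of subexponential growth this is $o(|X|)$. $\square$

\begin{thebibliography}{99}

\bibitem{abert} M. Ab\'ert, Group laws and free subgroups in topological groups, \emph{Bull. London Math. Soc.} 37 (2005), 525--534.

\bibitem{AJN} M. Ab\'ert, A. Jaikin-Zapirain and N. Nikolov, The rank gradient from a combinatorial viewpoint, \emph{Groups Geom. Dyn.} 5 (2011), 213--230.

\bibitem{AN} M. Ab\'ert and N. Nikolov, Rank gradient, cost of groups and the rank versus Heegaard genus problem, \emph{J. Eur. Math. Soc.} 14 (2012), 1657--1677.

\bibitem{AT} M. Ab\'ert and L. M. T\'oth, Uniform rank gradient, cost and local-global convergence, \emph{Trans. Amer. Math. Soc.} 373 (2020); arXiv:1710.10431.

\bibitem{BG} N. Bergeron and D. Gaboriau, Asymptotique des nombres de Betti, invariants $\ell^2$ et laminations, \emph{Comment. Math. Helv.} 79 (2004), 362--395.

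\bibitem{BS} R. Bieri and R. Strebel, Almost finitely presented soluble groups, \emph{Comment. Math. Helv.} 53 (1978), 258--278.

\bibitem{grig} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984), 939--985.

\bibitem{GK} R. Grigorchuk and R. Kravchenko, On the rigidity of rank gradient in a group of intermediate growth, \emph{Ukrainian Math. J.} 70 (2018); arXiv:1802.08387.

\bibitem{KT} J. Kleinberg and \'E. Tardos, Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields, \emph{J. ACM} 49 (2002), 616--639.

\bibitem{lack} M. Lackenby, Expanders, rank and graphs of groups, \emph{Israel J. Math.} 146 (2005), 357--370.

\bibitem{nik} N. Nikolov, On profinite groups with positive rank gradient, \emph{Rev. Mat. Iberoam.} 39 (2023), 1323--1347; arXiv:2104.09094.

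\bibitem{OOS} A. Yu. Olshanskii, D. V. Osin and M. V. Sapir, Lacunary hyperbolic groups, \emph{Geom. Topol.} 13 (2009), 2051--2140.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
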